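\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}

\title{\bf The Klein-Gordon Fundamental Solutions\\
in de~Sitter Spacetime by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\addtocounter{section}{-1}

\begin{abstract}
We give a short proof of the formulas of Yagdjian and Galstian for the
fundamental solutions of the Klein-Gordon operator in de~Sitter spacetime.
In every dimension they follow from Poisson's formula for the flat
two-dimensional wave equation, applied to one test function. We then deduce
the representation of solutions of the Cauchy problem and the $L^p-L^q$
estimates.
\end{abstract}

\section{Introduction and Statement of Results}

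The purpose of this paper is to derive the fundamental solutions of the
Klein-Gordon equation in de~Sitter spacetime by the method of descent, and to
obtain from them the solution of the Cauchy problem and its $L^p-L^q$
estimates.

The exponentially expanding universe has the line element
$-dt^2+e^{2t}|dx|^2$, $x\in\R^n$. A scalar field of mass $m$ obeys
$\Phi_{tt}+n\Phi_t-e^{-2t}\Delta\Phi+m^2\Phi=0$. For $u=e^{nt/2}\Phi$ this
equation becomes $\cS u=0$, where
\[
\cS:=\partial_t^2-e^{-2t}\Delta+M^2,\qquad M^2=m^2-n^2/4 .
\]

Yagdjian and Galstian \cite{YG}, using the approach of \cite{Y04}, expressed
the fundamental solutions of $\cS$ through those of the wave equation and a
hypergeometric kernel. They verify that the kernel gives the Riemann function,
treat the source and the two initial data by separate integrations by parts,
and reach $n\ge2$ by spherical means. Yagdjian \cite{Y15} later proved the
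representation formulas by substitution, for complex $M$ and more general
spatial operators. That proof requires the first and second derivatives of the
kernel. Another route, which Chu \cite{Chu15} takes following Nariai, is to
reduce the equation for the kernel to Legendre's equation and to characterize
the Green function by its values on the light cone.

The work closest to ours is Chu's paper \cite{Chu13}. It embeds de~Sitter
spacetime as a hyperboloid in Minkowski space and integrates the flat Green
function along a ray, against an eigenfunction in the extra variable. With one
space dimension, this leads after a limiting argument to the integral in our
Lemma~\ref{L2}. The principle of integrating out a variable is Hadamard's
method of descent \cite{Had}. The coordinates we use are those of the Milne
universe \cite{BD}, and Lemma~\ref{L2} is the classical passage between the
integrals of Mehler and Laplace for the Legendre function
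\cite[Ch.~III]{BE}. None of these ingredients is new.

Our simplification is to descend along a Lorentz boost. This produces the
operator $\cS$ directly in the variables $x,t$, and a single test function then
handles both light cones and all dimensions. The argument needs no Riemann
function, no differential equation or transformation formula for a special
function, and no computation of boundary terms on the cone.
\smallskip

Let $M\in{\mathbb C}$. Throughout we write
\[
\sigma=e^{-b},\quad \tau=e^{-t},\quad \gamma=\tfrac12+iM,\quad
A_\pm=(\sigma\pm\tau)^2-r^2,\quad \zeta=A_-/A_+ .
\]
The forward and backward cones with vertex $(0,b)$ are
$D_\pm=\{(x,t):|x|\le\pm(\sigma-\tau)\}$. Other vertices are obtained by
translation in $x$. For $|r|\le|\sigma-\tau|$ the kernel of \cite{YG} is
\begin{equation}\label{E}
E(r,t;b):=(4\sigma\tau)^{iM}A_+^{-\gamma}F(\gamma,\gamma;1;\zeta),\qquad
F(\alpha,\beta;1;\zeta)=\sum_{j\ge0}\frac{(\alpha)_j(\beta)_j}{(j!)^2}\,\zeta^j .
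\end{equation}
On this set $A_+=A_-+4\sigma\tau>A_-\ge0$, so $E$ is smooth in a neighbourhood
of it. The first two theorems are the main results, Theorems 0.1 and 0.2 of
\cite{YG}.

\begin{theorem}\label{T1}
Let $n=1$, and let $\cE_\pm$ be equal to $E(x,t;b)$ in $D_\pm$ and to zero
outside. Then $\cS\cE_\pm=\delta(x,t-b)$.
\end{theorem}

For $g\in C^\infty(\R^n)$ let $v_g(x,r)$ be the solution of
\[
v_{rr}=\Delta v,\qquad v(x,0)=g(x),\quad v_r(x,0)=0 .
\]
Thus $v_g=\cE^w(\cdot,r)*g$, where $\cE^w$ is the solution with $g=\delta$. We
use these standard facts \cite[Sec.~2.4]{Ev}: the map $g\mapsto v_g$ is
continuous in $C^\infty$, the function $v_g$ is even in $r$, the value
$v_g(x,r)$ depends only on $g$ near the ball $|y-x|\le|r|$, and
$\partial_r^2v_g=v_{\Delta g}$. For $n=1$ one has
$v_g=\frac12[g(x+r)+g(x-r)]$.

\begin{theorem}\label{T2}
Let $n\ge2$. Define
\[
\cE_{\pm,n}(x,t)=2\int_0^{|\sigma-\tau|}\cE^w(x,r)\,E(r,t;b)\,dr
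\quad\mbox{for }\pm(t-b)>0,
\]
and $\cE_{\pm,n}=0$ for the other $t$. That is, for
$\varphi\in C_0^\infty(\R^{n+1})$,
\begin{equation}\label{En}
\langle\cE_{\pm,n},\varphi\rangle
=\iint_{|r|\le\pm(\sigma-\tau)}E(r,t;b)\,v_{\varphi(\cdot,t)}(0,r)\,dr\,dt .
\end{equation}
Then $\operatorname{supp}\cE_{\pm,n}\subseteq D_\pm$ and
$\cS\cE_{\pm,n}=\delta(x,t-b)$.
\end{theorem}

We turn to the Cauchy problem
\begin{equation}\label{CP}
\cS u=f\quad(t>0),\qquad u(x,0)=\varphi_0(x),\quad u_t(x,0)=\varphi_1(x).
\end{equation}

\begin{theorem}\label{T3}
Let $n\ge1$ and $f\in C^\infty(\R^n\times[0,\infty))$. If $n=1$, it is enough
that $f\in C^2$. The unique $C^2$ solution of \eqref{CP} with
$\varphi_0=\varphi_1=0$ is
\[
u(x,t)=2\int_0^t db\int_0^{e^{-b}-e^{-t}}v_{f(\cdot,b)}(x,r)\,E(r,t;b)\,dr .
\]
\end{theorem}

\begin{theorem}\label{T4}
Let $n\ge1$, $\varphi_0,\varphi_1\in C^\infty(\R^n)$ and $\phi(t)=1-e^{-t}$.
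The unique $C^2$ solution of \eqref{CP} with $f=0$ is
\[
u(x,t)=e^{t/2}v_{\varphi_0}(x,\phi(t))
+2\int_0^{\phi(t)}\big[v_{\varphi_0}(x,r)K_0(r,t)
+v_{\varphi_1}(x,r)K_1(r,t)\big]\,dr ,
\]
where $K_1=E|_{b=0}$ and $K_0=-\partial_bE|_{b=0}$. Explicitly, with
$\sigma=1$ and $0\le r<\phi(t)$,
\begin{equation}\label{K0}
\begin{split}
K_0(r,t)=\frac{(4\tau)^{iM}}{A_-A_+^{\gamma}}\Big[
&\big(\tau-1-iM(\tau^2-1-r^2)\big)F(\gamma,\gamma;1;\zeta)\\
&+(1-\tau^2+r^2)\big(\tfrac12-iM\big)F(\gamma-1,\gamma;1;\zeta)\Big].
\end{split}
\end{equation}
\end{theorem}

Inserting the classical formulas for $v_g$ turns these two statements into
Theorems 0.3--0.6 of \cite{YG}. The last theorem concerns real $M$.

\begin{theorem}\label{T5}
Let $M\ge0$ and $a:=2s-n(\frac1p-\frac1q)$. Suppose that
\begin{equation}\label{range}
n\ge2,\quad 1<p\le2,\quad \tfrac1p+\tfrac1q=1,\quad
\tfrac{n+1}2\big(\tfrac1p-\tfrac1q\big)\le2s,\quad -1<a\le0 .
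\end{equation}
Then for $t>0$ the solution of \eqref{CP} satisfies
\begin{equation}\label{est}
\begin{split}
\|(-\Delta)^{-s}u(\cdot,t)\|_q\le{}&
C\int_0^t(t-b)(e^{-b}-e^{-t})^a\,\|f(\cdot,b)\|_p\,db\\
&+C\phi(t)^a\Big\{(1+M)(1+t)e^{t/2}\|\varphi_0\|_p+t\,\|\varphi_1\|_p\Big\},
\end{split}
\end{equation}
with $C$ independent of $M$. The estimate also holds if $n=1$, $s=0$,
$\varphi_0=\varphi_1=0$, $1\le p\le q\le\infty$ and $\frac1p-\frac1q<\frac12$.
\end{theorem}

The inequality $\lambda\le(1+\lambda)(1-e^{-\lambda})$, $\lambda\ge0$, gives
$t\le(1+t)\phi(t)$ and
\begin{equation}\label{weight}
(t-b)(e^{-b}-e^{-t})^a\le e^{b}(e^{-b}-e^{-t})^{1+a}(1+t-b).
\end{equation}
Hence \eqref{est} implies the estimate announced in the introduction of
\cite{YG}, subject to the first correction below.

\begin{remark}\rm
Two misprints in the arXiv text of \cite{YG} affect the comparison.

(i) The source term there carries $e^{-b}$ where \eqref{weight} has $e^b$. The
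computation in \cite[Corollary~9.3]{YG} actually yields $e^b$, and the bound
with $e^{-b}$ is false. To see this, take $M=s=0$, $p=q=2$, zero data, and
$f=\chi(t-B)g(x)$, with nonzero $g\in C_0^\infty(\R^n)$ and nonzero
$0\le\chi\in C_0^\infty(0,1)$. As $B\to\infty$, the coefficient
$e^{-2t}|\xi|^2$ tends to zero on $[B,B+1]$, so
$\hat u(\xi,B+1)\to\hat g(\xi)\int_0^1(1-\beta)\chi(\beta)\,d\beta$. By
Fatou's lemma $\|u(\cdot,B+1)\|_2$ stays away from zero, whereas the printed
bound is $O(e^{-2B})$.

(ii) Since $\cE^w$ is even in $r$, the factor $-2$ in the backward formula of
\cite[Theorem~0.2]{YG} should be $2$, in agreement with the case $n=1$.
\end{remark}

Section~\ref{S1} contains two lemmas on the Poisson kernel, and
Section~\ref{S2} combines them to prove Theorems~\ref{T1} and \ref{T2}. The
Cauchy problem is solved in Section~\ref{S3}, and the estimates are proved in
Section~\ref{S4}. No result of \cite{YG} is used.

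\section{The Poisson Kernel in Milne Coordinates}\label{S1}

Poisson's formula \cite[Sec.~6.2]{Hor} gives the two fundamental solutions of
$\Box=\partial_T^2-\partial_Y^2-\partial_r^2$. For $\Psi\in C_0^\infty(\R^3)$
and $T_0\in\R$ it states that
\begin{equation}\label{Poisson}
\Psi(T_0,0,0)=\frac1{2\pi}\iiint_{\pm(T-T_0)>\sqrt{Y^2+r^2}}
\frac{\Box\Psi\;dT\,dY\,dr}{\sqrt{(T-T_0)^2-Y^2-r^2}}\,,
\end{equation}
and the kernel is locally integrable. Fix $b$, introduce an extra variable
$\eta\in\R$, and put
\[
L=\partial_t^2-\partial_\eta^2-e^{-2t}\partial_r^2,\qquad
Q=\sigma^2+\tau^2-2\sigma\tau\cosh\eta-r^2 .
\]
Let $P=(2\pi\sqrt Q)^{-1}$ where $Q>0$, and $P=0$ elsewhere.

\begin{lemma}\label{L1}
If $\psi(r,\eta,t)$ is smooth and vanishes for large $|t|$, then
\[
\psi(0,0,b)=\iiint_{\pm(t-b)>0}P\,L\psi\;dr\,d\eta\,dt .
\]
\end{lemma}

\noindent{\bf Proof.}
On the support of $P$ we have $|\eta|\le|t-b|$ and $|r|\le|\sigma-\tau|$. A
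cutoff in $(r,\eta)$ equal to $1$ on a large disc therefore changes neither
side, and we may assume that $\psi$ has compact support. The map
\[
T=-e^{-t}\cosh\eta,\qquad Y=e^{-t}\sinh\eta
\]
is a diffeomorphism of the $(\eta,t)$-plane onto the wedge $T<-|Y|$, and it
sends $(0,b)$ to $T=-\sigma$, $Y=0$. Since
$\partial_t=-T\partial_T-Y\partial_Y$,
$\partial_\eta=-Y\partial_T-T\partial_Y$ and $T^2-Y^2=e^{-2t}$, we have
\[
L=e^{-2t}\,\Box,\qquad dT\,dY=e^{-2t}\,d\eta\,dt .
\]
Moreover,
\[
(T+\sigma)^2-Y^2=(\sigma-\tau e^{\eta})(\sigma-\tau e^{-\eta})=Q+r^2 .
\]
Where $Q>0$ the two factors have the same sign. Both $T+\sigma$ and
$\sigma-\tau$ lie between these factors, so $T+\sigma$ has the sign of $t-b$.
The assertion is thus \eqref{Poisson} with $T_0=-\sigma$, applied to $\psi$
written in the variables $T,Y,r$ and extended by zero outside the wedge.
\hfill$\square$

\begin{lemma}\label{L2}
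If $|r|\ge|\sigma-\tau|$, then $P=0$ for all $\eta$. If $|r|<|\sigma-\tau|$,
define $\rho>0$ by $2\sigma\tau\cosh\rho=\sigma^2+\tau^2-r^2$, and put
$y=\cosh\rho-\sinh\rho\cos\theta$. Then
\begin{equation}\label{ML}
\int_\R P\,e^{-iM\eta}\,d\eta
=\frac1{2\pi\sqrt{\sigma\tau}}\int_0^\pi y^{-\gamma}\,d\theta=E(r,t;b).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
The first claim follows from $Q\le A_-$. In the second case
$Q=2\sigma\tau(\cosh\rho-\cosh\eta)$, which is positive for $|\eta|<\rho$. The
substitution $e^\eta=y$, $0<\theta<\pi$, gives
\[
Q=\sigma\tau\,y^{-1}\sinh^2\!\rho\,\sin^2\!\theta,\qquad
d\eta=y^{-1}\sinh\rho\,\sin\theta\,d\theta ,
\]
and the first equality follows. Next let $k=\tanh(\rho/2)$. From
$2\sigma\tau(\cosh\rho\pm1)=A_\pm$ we get $k^2=\zeta$, and
\[
y=\frac{(1-ke^{i\theta})(1-ke^{-i\theta})}{1-k^2},\qquad
1-k^2=\frac{4\sigma\tau}{A_+}.
\]
Multiply the two absolutely convergent binomial series
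$(1-ke^{\pm i\theta})^{-\gamma}=\sum_j\frac{(\gamma)_j}{j!}k^je^{\pm ij\theta}$
and average over $\theta$. Only the diagonal terms remain, so
\[
\frac1\pi\int_0^\pi y^{-\gamma}\,d\theta
=\Big(\frac{4\sigma\tau}{A_+}\Big)^{\gamma}F(\gamma,\gamma;1;\zeta).
\]
Division by $\sqrt{4\sigma\tau}$ gives \eqref{E}.
\hfill$\square$

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S2}

For $n=1$ the right-hand side of \eqref{En} equals
$\langle\cE_\pm,\varphi\rangle$, because $E$ is even in $r$. We may therefore
treat all $n\ge1$ together. The statement on the support follows from the
finite propagation speed of $v_g$.

Given $\varphi\in C_0^\infty(\R^{n+1})$, take
\[
\psi(r,\eta,t)=e^{-iM\eta}\,v_{\varphi(\cdot,t)}(0,r).
\]
Since $\partial_r^2v_g=v_{\Delta g}$, we have
$L\psi=e^{-iM\eta}\,v_{(\cS\varphi)(\cdot,t)}(0,r)$. Apply Lemma~\ref{L1}, and
integrate first in $\eta$ by means of Lemma~\ref{L2}:
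\[
\varphi(0,b)=\psi(0,0,b)
=\iint_{|r|\le\pm(\sigma-\tau)}E(r,t;b)\,v_{(\cS\varphi)(\cdot,t)}(0,r)\,dr\,dt
=\langle\cE_{\pm,n},\cS\varphi\rangle .
\]
As $\cS$ coincides with its transpose, this proves both theorems.
\hfill$\square$

\section{Application to the Cauchy Problem}\label{S3}

{\bf Proof of Theorems \ref{T3} and \ref{T4}.}
For all real $t$ and $b$ define, with an oriented integral,
\[
G(t,b)g\,(x)=2\int_0^{\sigma-\tau}E(r,t;b)\,v_g(x,r)\,dr .
\]
The substitution $r=(\sigma-\tau)z$, $0\le z\le1$, shows that this function is
smooth in $(x,t,b)$ for smooth $g$. If $n=1$ and $g\in C^2$, it is of class
$C^2$. The same holds when $g$ also depends on $b$ with that regularity.

For $\pm(t-b)>0$ the function is the convolution in $x$ of $\pm\cE_{\pm,n}$
with $g$. By Theorems~\ref{T1} and \ref{T2} it is annihilated by $\cS$ for
$t\ne b$, and by continuity for all $t$. The kernel $E$ is even in $r$ and
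symmetric in $t,b$, so $G(t,b)=-G(b,t)$. Together with $E(0,b;b)=e^b/2$, this
gives
\begin{equation}\label{diag}
G=0,\qquad\partial_tG=I,\qquad\partial_bG=-I,\qquad\partial_t\partial_bG=0
\qquad\mbox{at }t=b .
\end{equation}
Consequently
\[
u=\int_0^tG(t,b)f(\cdot,b)\,db+G(t,0)\varphi_1-(\partial_bG)(t,0)\varphi_0
\]
is a $C^2$ solution of \eqref{CP}. At $r=\sigma-\tau$ we have
$E=(4\sigma\tau)^{-1/2}$, so
\[
-(\partial_bG)(t,0)\varphi_0=e^{t/2}v_{\varphi_0}(x,\phi(t))
+2\int_0^{\phi(t)}K_0(r,t)\,v_{\varphi_0}(x,r)\,dr .
\]
This yields both representations.

For uniqueness, let $w$ be a $C^2$ solution of \eqref{CP} with
$f=\varphi_0=\varphi_1=0$, and let $h\in C_0^\infty(\R^n\times(0,\infty))$. By
\eqref{diag}, the function $H=-\int_t^\infty G(t,b)h(\cdot,b)\,db$ satisfies
$\cS H=h$, and its support in $t\ge0$ is compact. Hence
$\iint_{t>0}wh=\iint_{t>0}(\cS w)H=0$, and $w=0$.

It remains to check \eqref{K0}. Write $F=F(\gamma,\gamma;1;\zeta)$ and
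$F_-=F(\gamma-1,\gamma;1;\zeta)$. Then
\[
E=\tfrac12e^{(t+b)/2}(1-\zeta)^\gamma F,\qquad
\partial_b\zeta=-(1-\zeta)(\sigma^2-\tau^2+r^2)/A_+ .
\]
We also have $\zeta[(1-\zeta)F'-\gamma F]=(1-\gamma)(F_--F)$. Indeed, both
sides vanish at $\zeta=0$, and for $j\ge1$ the coefficient of $\zeta^j$ on each
side is $(\gamma-1)(\gamma)_{j-1}(\gamma)_j/((j-1)!\,j!)$. Thus, at $b=0$,
\[
K_0=(4\tau)^{iM}A_+^{-\gamma}
\Big[-\frac F2+\frac{(1-\gamma)(1-\tau^2+r^2)}{A_-}\,(F_--F)\Big].
\]
Since $A_-+(1-\tau^2+r^2)=2(1-\tau)$, this is \eqref{K0}.
\hfill$\square$

\section{$L^p-L^q$ Estimates}\label{S4}

In this section $M\ge0$. The integrals \eqref{ML} give pointwise bounds for
the kernels.

\begin{lemma}\label{L3}
For $0\le z<1$ one has
\begin{align}
|E((\sigma-\tau)z,t;b)|&\le\frac{t-b}{2(\sigma-\tau)\sqrt{1-z^2}},
&& t>b,\label{bE}\\
|K_0(\phi(t)z,t)|&\le\frac{(1+M)\,e^{t/2}}{\sqrt{(1-z)(1-z+\tau)}},
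&& t>0.\label{bK}
\end{align}
\end{lemma}

\noindent{\bf Proof.}
Let $E^0$ be the kernel with $M=0$. By \eqref{ML}, $|E|\le E^0$. The function
$(\cosh\eta-1)/\eta^2$ increases with $|\eta|$, so
$Q\ge A_-(1-\eta^2/\rho^2)$ for $|\eta|<\rho$. Integrating in $\eta$, we obtain
\[
E^0\le\frac{\rho}{2\sqrt{A_-}}
=\frac{\rho}{4\sqrt{\sigma\tau}\,\sinh(\rho/2)}\le\frac1{2\sqrt{\sigma\tau}}.
\]
Since $\rho\le t-b$, the first inequality gives \eqref{bE}.

Next, $y=e^\rho\sin^2\frac\theta2+e^{-\rho}\cos^2\frac\theta2$, so
$|\partial_\rho y|\le y$. Differentiating the second integral in \eqref{ML}, we
find
\[
|\partial_bE|\le\big(\tfrac12+|\gamma|\,|\partial_b\rho|\big)E^0,\qquad
|\partial_b\rho|=\frac{\sigma^2-\tau^2+r^2}{\sqrt{A_-A_+}} .
\]
For $b=0$ and $r=\phi z$, where $\phi=\phi(t)$, we have
\[
1-\tau^2+r^2\le2\phi,\qquad A_-\ge\phi^2(1-z),\qquad A_+\ge1-z+\tau .
\]
Put $W=[(1-z)(1-z+\tau)]^{-1/2}$. Then $|\partial_b\rho|\le2W$ and
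$W\ge\frac12$. Hence $|K_0|\le\frac12e^{t/2}(1+2|\gamma|)W$, and \eqref{bK}
follows from $|\gamma|\le\frac12+M$.
\hfill$\square$
\medskip

\noindent{\bf Proof of Theorem~\ref{T5}.}
As in \cite{YG}, we rely on the estimate of Brenner \cite{Br} and Pecher
\cite{Pe} for the flat wave equation: under \eqref{range},
\begin{equation}\label{BP}
\|(-\Delta)^{-s}v_g(\cdot,r)\|_q\le C\,r^a\|g\|_p,\qquad r>0 .
\end{equation}
For $-1<a\le0$, Lemma~\ref{L3} gives
\begin{align*}
\int_0^{\sigma-\tau}r^a|E|\,dr&\le C(t-b)(\sigma-\tau)^a,\\
\int_0^{\phi(t)}r^a|K_0|\,dr&\le C(1+M)(1+t)\,e^{t/2}\phi(t)^{1+a}.
\end{align*}
For the second bound, split the $z$-integral at $z=\frac12$ and use
\[
\int_0^1\frac{dw}{\sqrt{w(w+\tau)}}
\le\int_0^\tau\frac{dw}{\sqrt{w\tau}}+\int_\tau^1\frac{dw}w=2+t .
\]
Now apply Minkowski's inequality and \eqref{BP} to the formulas of
Theorems~\ref{T3} and \ref{T4}. The first bound handles $f$ and, with $b=0$,
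also $\varphi_1$. The second handles the integral containing $\varphi_0$. The
remaining term contributes at most $Ce^{t/2}\phi(t)^a\|\varphi_0\|_p$. Since
$\phi(t)\le1$, we obtain \eqref{est}.

Finally, let $n=1$, $s=0$ and $1/\kappa=1+a$, so that $1\le\kappa<2$. By
\eqref{bE}, the $L^\kappa$ norm in $x$ of $\cE_+$ is at most
$C(t-b)(\sigma-\tau)^a$. Theorem~\ref{T3} and Young's inequality then give
\eqref{est}.
\hfill$\square$

\end{document}
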